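\documentclass[aps,prd,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mpl}{M_\mathrm{Pl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}

\begin{document}

\title{Minimal multigravity: construction, cosmology and Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Minimal Theory of Bigravity (MTBG) reproduces the homogeneous cosmologies of Hassan-Rosen bigravity with only four gravitational degrees of freedom. We construct a theory that does the same for any number $n$ of metrics and any parent potential that is linear in the lapses at vanishing shifts. This covers Hassan-Rosen bigravity, interaction graphs with cycles, and the Hassan-Schmidt-May potential. The theory has a local action, propagates exactly $2n$ gravitational degrees of freedom, and shares its flat homogeneous solutions and its tensor perturbations with the parent. We close the Dirac procedure by inverting the constraint matrix on an explicit non-perturbative domain that does not depend on the potential. The scalar action is obtained at all wavelengths. It is ghost-free on every branch, and the pole that affects the effective Newton constant of MTBG is absent. Beyond linear order, we prove that the energy is positive for a class of potentials, and that the Cauchy problem is well posed near the cosmological solutions, in vacuum or with scalar-field matter. The price is a preferred foliation, a preferred class of affine spatial coordinates, and boundary conditions at spatial infinity.
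\end{abstract}

\maketitle

\section{Introduction and motivations}
\label{sec:intro}

The accelerated expansion of the Universe~\cite{SN} is a standing reason to modify General Relativity (GR) at large distances, and a graviton mass is one of the simplest ways to do it. The massive gravity of de Rham, Gabadadze and Tolley (dRGT)~\cite{dRGT} and Hassan-Rosen bigravity (HRBG)~\cite{HR} have attractive homogeneous solutions, but the additional helicities of the massive graviton bring ghost or gradient instabilities to many of them~\cite{inst}. With more than two metrics there is a further obstacle. Pairwise metric interactions revive the Boulware-Deser ghost when they form a cycle~\cite{cycles}, and among the non-pairwise vielbein potentials of~\cite{HinRos} only that of Hassan and Schmidt-May~\cite{HSM} avoids it~\cite{unique}. The cosmological backgrounds and tensor modes of the latter were derived recently, with the scalar and vector dynamics left open~\cite{Flinckman}.

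Once Lorentz invariance is given up, a massive graviton needs only two polarizations~\cite{LV}. The Minimal Theory of Massive Gravity (MTMG)~\cite{MTMG} achieves this nonlinearly by adding constraints to the Hamiltonian. De Felice, Larrouturou, Mukohyama and Oliosi extended the method to two dynamical metrics~\cite{MTBG}. Their Minimal Theory of Bigravity (MTBG) has four degrees of freedom (\emph{dof}) and the same Friedmann-Lema\^itre-Robertson-Walker (FLRW) backgrounds as HRBG. Later work treated its anisotropic cosmologies~\cite{Manita} and its black holes~\cite{BH}.

Four limitations remain. First, MTBG is restricted to two metrics. Second, its constraint algebra was not closed in~\cite{MTBG}: the number of \emph{dof} was deduced from a Hamiltonian upper bound and a perturbative lower bound. Third, the effective Newton constant of its normal branch has a pole, at which linear theory breaks down. The analogous pole of MTMG was removed in~\cite{eMTMG}, for a single metric and by abandoning the dRGT background. Fourth, its stability has been established only at linear order, and we know of no energy bound or existence theorem for it. Such results are scarce in massive gravity. In dRGT theory the energy can be unbounded from below~\cite{Volkov}. For the minimal dRGT mass term, Ref.~\cite{KW} obtained strong hyperbolicity about Minkowski space and conjectured well-posedness nearby.

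In this work we construct a family of theories, which we call minimal multigravity, that overcomes these four limitations. Its two-metric member is not MTBG. It is another completion of the same backgrounds, with the same tensor sector.

Several ingredients are borrowed. Our constraints are Dirac's coordinate conditions~\cite{Dirac59} and the constant-mean-curvature slicing of York's conformal method~\cite{York}. Promoting a gauge condition of GR to a physical constraint is the strategy of~\cite{ALM}. Multipliers that act through spatial derivatives, and so leave the background untouched, appear in~\cite{VCDM,MTBG,SDK}, and our scalar sector resembles those of the cuscuton and VCDM theories~\cite{cuscuton,VCDM}. What we add is a conformal splitting of the potential. Together with these constraints, it makes the invertibility of the constraint matrix independent of the interaction.

The paper is arranged as follows. Sec.~\ref{sec:pre} introduces the precursor theory and splits its potential. Sec.~\ref{sec:theory} defines minimal multigravity and counts its \emph{dof}. Sec.~\ref{sec:cosmo} treats its cosmology and Sec.~\ref{sec:nl} its nonlinear properties, and we conclude in Sec.~\ref{sec:concl}. App.~\ref{app:Dirac} contains the Hamiltonian analysis and App.~\ref{app:Cauchy} the proof of well-posedness.

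\section{Precursor theory}
\label{sec:pre}

\subsection{Precursor action}

Consider $n$ metrics $g_I$, with Planck masses $M_I$, lapses $N_I$, shifts $N_I^i$ and spatial metrics $\gamma_{Iij}$. We omit the label $I$ when a single sector is involved. By a \emph{parent theory} we mean a sum of Einstein-Hilbert terms and a non-derivative potential that reduces, at vanishing shifts, to $\sum_IN_IV_I(\gamma_1,\dots,\gamma_n)$. The $V_I$ may be any smooth scalar densities. The precursor theory keeps this form for all shifts,
\begin{equation}\label{eq:pre}
\mathcal{S}_\text{pre}=\sum_{I=1}^n\int\!\dd^4x\left[\frac{M_I^2}{2}\sqrt{-g_I}\,\mathcal{R}[g_I]-N_IV_I\right]+\mathcal{S}_\text{m}\,.
\end{equation}
Each matter field is minimally coupled to one metric. We assume that the matter Hamiltonian density $\sqrt\gamma\,\rho$ contains no derivative of $\gamma_{ij}$, as is true for fluids and scalar fields. We write $S$ for the trace of the spatial stress.

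For HRBG one has $n=2$, $M_1=\Mpl$, $M_2=\alpha\Mpl$ and
\begin{equation}\label{eq:HR}
V_1=\frac{m^2\Mpl^2}{2}\sqrt{\gamma_1}\sum_{k=0}^3c_{4-k}\,e_k(\mathfrak{K})\,,\qquad
V_2=\frac{m^2\Mpl^2}{2}\sqrt{\gamma_2}\sum_{k=0}^3c_{k}\,e_k(\mathfrak{K}^{-1})\,,
\end{equation}
where $\mathfrak{K}=(\gamma_1^{-1}\gamma_2)^{1/2}$ and $e_k$ are the elementary symmetric polynomials. Then~\eqref{eq:pre} is the precursor of~\cite{MTBG}. Any sum of such terms over the edges of a graph is allowed. So is the Hassan-Schmidt-May potential near its FLRW solutions with couplings $\beta_I>0$. At vanishing shifts it is proportional to $(\sum_I\beta_IN_I)\det(\sum_J\beta_JE_J)$, and the equations that fix the relative orientation of the spatial vielbeins $E_J$ do not involve the lapses.

For translation-invariant fields with vanishing shifts and matter at rest, the shift equations of the parent hold trivially, being odd under $x^i\to-x^i$. The parent and the precursor therefore have the same solutions of this type.

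\subsection{Conformal splitting of the potential}

We introduce one auxiliary field $a_I>0$ per sector and write
\begin{equation}
\gamma_{ij}=a^2\psi^4u_{ij}\,,\qquad\det u_{ij}=1\,,\qquad\sqrt\gamma=a^3\psi^6\,,
\end{equation}
with $u^{ij}$ the inverse of $u_{ij}$. Two functions $\rho^V_I$ and $w_I$ are then defined by
\begin{equation}\label{eq:split}
V_I(a_1^2u_1,\dots,a_n^2u_n)=a_I^3\,\rho_I^V(a)+w_I(a,u)\,,\qquad w_I=0\quad\text{when}\quad u_1=\dots=u_n\,.
\end{equation}
The first derivatives of $w_I$ with respect to the $u_J$ also vanish when all the $u_J$ coincide, since they would be rotation-invariant traceless tensors. We replace $V_I$ by
\begin{equation}\label{eq:newV}
\mathcal{V}_I=\sqrt{\gamma_I}\,\rho^V_I(a)+\psi_I^2\,w_I(a,u)\,,
\end{equation}
which equals $V_I$ when all $\psi_J=1$.

Two features of~\eqref{eq:newV} drive what follows. At fixed $a$, it depends on the other metrics only through their conformal classes $u_J$. Moreover its second term carries the same power of $\psi$ as the curvature term $\sqrt\gamma R[\gamma]$.

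For HRBG, let $\cX=a_2/a_1$ and $\hat e_k=e_k\big((u_1^{-1}u_2)^{1/2}\big)$. Then
\begin{equation}\label{eq:wHR}
\begin{aligned}
w_1&=\tfrac12m^2\Mpl^2a_1^3\left[c_3\cX(\hat e_1-3)+c_2\cX^2(\hat e_2-3)\right],\\
w_2&=\tfrac12m^2\Mpl^2a_1^3\left[c_2\cX(\hat e_1-3)+c_1\cX^2(\hat e_2-3)\right].
\end{aligned}
\end{equation}

\section{Minimal multigravity}
\label{sec:theory}

\subsection{Hamiltonian formulation}
\label{sec:ham}

Let $\pi^{ij}$ be conjugate to $\gamma_{ij}$, and let $\hat\pi^i{}_j$ be the traceless part of $\pi^i{}_j$. Indices on $\hat\pi$ are moved with $u$. We define
\begin{equation}
\tau=-\frac{\gamma_{ij}\pi^{ij}}{M^2\sqrt\gamma}\,,\qquad\chi^i=\partial_ju^{ij}\,.
\end{equation}
Minimal multigravity is the theory with Hamiltonian
\begin{equation}\label{eq:H}
H_\text{tot}=\sum_{I=1}^n\int\!\dd^3x\,\Big[N\cH+N^i\cH_i+\lambda^i\partial_i\tau+\ell_i\chi^i+\mu\big(\sqrt\gamma-a^3\big)+\nu^i\partial_ia+\bar\nu^i\partial_i\mu\Big]_I\,,
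\end{equation}
where
\begin{equation}
\cH=\frac{2\tr\hat\pi^2}{M^2\sqrt\gamma}-\frac{M^2}{3}\sqrt\gamma\,\tau^2-\frac{M^2}{2}\sqrt\gamma\,R[\gamma]+\sqrt\gamma\,\rho+\mathcal{V}\,,\qquad
\cH_i=-2\sqrt\gamma\,D_j\frac{\pi^j{}_i}{\sqrt\gamma}+\cH_i^\text{m}\,.
\end{equation}
The fields $N,N^i,\lambda^i,\ell_i,\mu,a,\nu^i,\bar\nu^i$ have no conjugate momenta. Only the divergences of $\lambda^i$, $\nu^i$ and $\bar\nu^i$ enter the equations of motion.

The boundary conditions are part of the definition. Space is $\mathbb{R}^3$, and at infinity the fields approach a translation-invariant configuration with matter at rest. There $N^i$, $\ell_i$ and the three divergences tend to zero.

Varying $\lambda^i$, $\nu^i$ and $\bar\nu^i$ shows that $\tau$, $a$ and $\mu$ depend on time only. Varying $\mu$ and $a$ gives
\begin{equation}\label{eq:aux}
\partial_i\bar\nu_I^i=\sqrt{\gamma_I}-a_I^3\,,\qquad
\partial_i\nu^i_I=\sum_JN_J\frac{\partial\mathcal{V}_J}{\partial a_I}-3\mu_Ia_I^2\,.
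\end{equation}
At infinity these equations fix $a_I$ and $\mu_I$. At finite distance they only determine two divergences that occur nowhere else. The auxiliary fields thus carry no local \emph{dof}.

For translation-invariant fields, all terms of~\eqref{eq:H} with a spatial derivative drop out of the equations of motion. The multiplier $\mu$ then imposes $\psi=1$, so that $\mathcal{V}_I=V_I$, and the second of Eqs.~\eqref{eq:aux} gives $\mu$ algebraically. What remains is the minisuperspace Hamiltonian of~\eqref{eq:pre}. Hence \emph{the flat FLRW and Bianchi~I solutions of minimal multigravity, with vanishing shifts and matter at rest, are exactly those of the parent theory}.

The asymptotic fields of any solution must form such a background. From now on we take it to be flat FLRW, with $u_I=\mathbf{1}$, lapses $\bar N_I$, densities $\bar\rho_I$ and pressures $\bar p_I$. With $H=\dot a/(\bar Na)$,
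\begin{equation}\label{eq:Fried}
\tau=3H\,,\qquad3M^2H^2=\bar\rho+\rho^V\,.
\end{equation}

\subsection{Dirac procedure}
\label{sec:Dirac}

There are $8n$ local constraints, $\Phi_I=(\cH,\cH_i)_I$ and $\Omega_I=(\tau-3H,\chi^i)_I$. The brackets that involve $\Omega$ are computed in App.~\ref{app:Dirac} and listed in Table~\ref{tab}. They contain the function $\eta=4N/(M^2\sqrt\gamma)$ and the operators
\begin{align}
\sL&=-D^2+q\,,\qquad q=\frac{4\tr\hat\pi^2}{M^4\gamma}+\frac{\rho+S+2\bar\rho}{2M^2}\,,\label{eq:L}\\
(\sD\xi)^i&=-\partial_j\big(u^{jk}\partial_k\xi^i\big)-\tfrac13\,\partial_j\big(u^{ij}\partial_k\xi^k\big)\,.\label{eq:D}
\end{align}
Neither operator contains the potential. On the background, $q$ reduces to $\bar q=3(\bar\rho+\bar p)/(2M^2)$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c|c|}
\hline
$\{\downarrow,\rightarrow\}$&$\cH_J[N]$&$\cH_{Jj}[\xi^j]$&$\tau_J$&$\chi_J^j$\\
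\hline\hline
$\tau_I$&$-\delta_{IJ}\,\sL N$&$0$&$0$&$0$\\
\hline
$\chi_I^i$&$-\delta_{IJ}\,\partial_j(\eta\hat\pi^{ij})$&$\delta_{IJ}\,(\sD\xi)^i$&$0$&$0$\\
\hline
\end{tabular}
\caption{Poisson brackets on the constraint surface. Square brackets denote smearing.}
\label{tab}
\end{table}

The matrix of all brackets therefore has the form
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\{\Phi,\Phi\}&\{\Phi,\Omega\}\\ \{\Omega,\Phi\}&\{\Omega,\Omega\}\end{pmatrix}
\approx\begin{pmatrix}\mathbb{A}&-\mathbb{B}^\dagger\\ \mathbb{B}&0\end{pmatrix},\qquad
\mathbb{B}=\bigoplus_I\begin{pmatrix}-\sL_I&0\\ *&\sD_I\end{pmatrix}.
\end{equation}
The interaction is confined to $\mathbb{A}$, and~\eqref{eq:matrix} is invertible whenever $\mathbb{B}$ is, whatever $\mathbb{A}$ may be. In App.~\ref{app:Dirac} we prove that $\sL$ and $\sD$ are invertible provided that, in each sector,
\begin{equation}\label{eq:domain}
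\rho+S+2\bar\rho\geq0\quad\text{everywhere}\,,\qquad
\sup_x\kappa<9\,,\qquad\kappa^2\equiv(\delta^{ij}u_{ij})(\delta_{kl}u^{kl})\,.
\end{equation}
On the background, the first condition is the null energy condition and $\kappa=3$. The second condition holds whenever the eigenvalues of $u_{ij}$ differ by a factor of at most 37. Thus~\eqref{eq:domain} is not a weak-field requirement.

On this domain all $8n$ constraints are second class. Preserving $\Omega$ in time fixes the lapses and shifts, and preserving $\Phi$ then fixes $\ell_i$ and $\partial_i\lambda^i$. No further local constraint arises. Of the $12n$ gravitational phase-space variables at each point, $4n$ remain, so \emph{the theory has exactly $2n$ gravitational dof}. The lapse obeys
\begin{equation}\label{eq:lapse}
\sL N=\bar q\,\bar N\,,
\end{equation}
and is positive by the maximum principle.

\subsection{Lagrangian formulation}

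Let $\sigma=\partial_i\lambda^i/(2M^2\sqrt\gamma)$. Up to a divergence, $\lambda^i\partial_i\tau=2\sigma\gamma_{ij}\pi^{ij}$. The Legendre transformation is thus that of GR, with the extrinsic curvature $K_{ij}$ replaced by $K_{ij}-\sigma\gamma_{ij}/N$. It gives
\begin{equation}\label{eq:Lag}
\begin{aligned}
\mathcal{L}=\mathcal{L}_\text{m}+\sum_I\Big[&\frac{M^2}{2}\sqrt{-g}\,\mathcal{R}[g]-N\mathcal{V}+M^2\sqrt\gamma\Big(2\sigma K-\frac{3\sigma^2}{N}\Big)\\
&-\ell_i\chi^i-\mu\big(\sqrt\gamma-a^3\big)-\nu^i\partial_ia-\bar\nu^i\partial_i\mu\Big]_I\,.
\end{aligned}
\end{equation}
This is a local action, invariant under time reparametrizations and volume-preserving affine maps of space. It contains no fiducial metric and no external function of time. Spatial diffeomorphisms can be restored by replacing the $x^i$ with three Stueckelberg scalars, which enter without time derivatives.

\section{Cosmology}
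\label{sec:cosmo}

\subsection{Cosmological background}

By Sec.~\ref{sec:ham}, the backgrounds are those of the parent. For the Hassan-Schmidt-May potential they include the flat solutions on the dynamical branch of~\cite{Flinckman}. To compare with MTBG we specialize to~\eqref{eq:HR}, and set $r=\bar N_2/(\cX\bar N_1)$ and $\Gamma_1=c_1\cX^2+2c_2\cX+c_3$. Eq.~\eqref{eq:aux} gives
\begin{equation}
\mu_1=-\cX^3\mu_2=\tfrac12m^2\Mpl^2\bar N_1\cX\,\Gamma_1\,(r-1)\,,
\end{equation}
and the HRBG relation $\Gamma_1(H_1-\cX H_2)=0$ defines the two usual branches.

\subsubsection{Self-accelerating branch}

When $\Gamma_1=0$, the $\rho^V_I$ are constant and the $\mu_I$ vanish. If in addition all $u_I=\mathbf{1}$, the $w_I$ and their first derivatives vanish. With $\sigma=\ell_i=0$, the field equations are then Einstein's equations with cosmological constants $\rho_I^V/M_I^2$. Any GR solutions that tend to the background, and whose slices are conformally flat with mean curvatures $3H_I(t)$, therefore combine into an exact solution. The same argument applies to a Minkowski background for any $n$. In particular, each sector can contain its own static spherical star, written in isotropic coordinates.

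\subsubsection{Normal branch}

When $H_1=\cX H_2$, the background obeys~\cite{MTBG}
\begin{equation}
r=\frac{\mathcal{P}+(\bar\rho_1+\bar p_1)/M_1^2}{\mathcal{P}+\cX^2(\bar\rho_2+\bar p_2)/M_2^2}\,,\qquad
\mathcal{P}\equiv\frac{m^2\Gamma_1(1+\alpha^2\cX^2)}{2\alpha^2\cX}-2H_1^2\,.
\end{equation}
The effective Newton constants of MTBG have $\mathcal{P}^2$ in their denominators. With dust in both sectors, $r$ is finite and positive at $\mathcal{P}=0$, so this pole can be met on a regular background. We now show that nothing happens there in minimal multigravity.

\subsection{Cosmological perturbations}

We return to arbitrary $n$ and $V_I$, and drop the bars on background quantities other than $\bar q$ and $\bar\Pi$. Write $u_I=e^{h_I}$, with $h_I$ symmetric and traceless. The linearized constraint $\chi^i=0$ reads $\partial_jh_{ij}=0$, and removes the scalar and vector parts of $h_I$. Rotation invariance and the remark below~\eqref{eq:split} imply
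\begin{equation}\label{eq:mass}
\sum_KN_Kw_K=\frac18\sum_{I<J}\mathcal{M}_{IJ}(t)\,\tr(h_I-h_J)^2+\mathcal{O}(h^3)\,.
\end{equation}
At quadratic order, the $w_I$ are thus felt by the tensor modes only.

\subsubsection{Tensor sector}

Tensor modes leave $\psi=1$ and do not source the multipliers. Their action is that of the parent,
\begin{equation}
\delta^{(2)}\mathcal{S}^T=\frac18\int\!\dd t\,\dd^3x\left\{\sum_IM_I^2N_Ia_I^3\left[\frac{\tr\dot h_I^2}{N_I^2}-\frac{\tr(\partial_kh_I)^2}{a_I^2}\right]-\sum_{I<J}\mathcal{M}_{IJ}\tr(h_I-h_J)^2\right\}.
\end{equation}
It describes $2n$ modes without ghost or gradient instability. They are free of tachyons when~\eqref{eq:mass} is non-negative, as in the parent. For HRBG, $\hat e_1-3$ and $\hat e_2-3$ both equal $\tr(h_1-h_2)^2/8$ to leading order. Eq.~\eqref{eq:wHR} then gives $\mathcal{M}_{12}=\Mpl^2N_1a_1^3\,\mu_T^2$, with
\begin{equation}
\mu_T^2=\tfrac12m^2\cX\left[c_3+c_2\cX+r\cX(c_2+c_1\cX)\right].
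\end{equation}
This is the mass found in MTBG on both branches.

\subsubsection{Vector sector}

The vector part of $h_I$ vanishes, and the momentum constraint expresses that of $\hat\pi_I$ in terms of the matter momentum. The quadratic action is that of $n$ decoupled copies of GR, in the gauge where $\gamma_{ij}$ has no vector perturbation. No gravitational vector mode propagates.

\subsubsection{Scalar sector}

Here $h_I=0$ and the sectors decouple. Let a sector contain an irrotational barotropic fluid, with velocity potential $\varphi$ and conjugate particle density $\Pi$. Then $\cH_i^\text{m}=\Pi\,\partial_i\varphi$ and
\begin{equation}
\sqrt\gamma\,\rho=\sqrt\gamma\,\varrho\big(\Pi/\sqrt\gamma\big)+\frac{\Pi}{2\mathfrak{h}}\,\gamma^{ij}\partial_i\varphi\,\partial_j\varphi+\mathcal{O}\big((\partial\varphi)^4\big)\,,
\end{equation}
where $\varrho$ is the rest energy density and $\mathfrak{h}=\varrho'$ is the enthalpy per particle. We set
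\begin{equation}
\Pi=\bar\Pi(1+\delta)\,,\qquad\delta\varphi=\mathfrak{h}\,v\,,\qquad\sqrt\gamma=a^3(1+3\zeta)\,.
\end{equation}
Since $\tau$ is unperturbed, the terms of the action that involve $\tau$, $\mu$ or $\rho^V$ are linear in $\sqrt\gamma$. They contribute to the linearized constraints only. The remaining quadratic Lagrangian is
\begin{equation}\label{eq:L2}
\mathcal{L}_2=-a^3(\rho+p)\,v\,\dot\delta-N\left\{\frac{2\tr\hat\pi^2}{M^2a^3}-M^2a\,(\partial\zeta)^2+\frac{a^3(\rho+p)}{2}\left[\frac{(\partial v)^2}{a^2}+c_s^2(\delta-3\zeta)^2\right]\right\}.
\end{equation}
For a mode with $k\neq0$, the momentum and Hamiltonian constraints give
\begin{equation}
\hat\pi^i{}_j=\frac34\,a^3(\rho+p)\left(\frac{k^ik_j}{k^2}-\frac{\delta^i_j}{3}\right)v\,,\qquad
3\zeta=\frac{\bar q}{Q}\,\delta\,,\qquad Q\equiv\frac{k^2}{a^2}+\bar q\,.
\end{equation}
The terms in $v^2$ add up to $-\frac12Na^3(\rho+p)Qv^2$, so that $v=-\dot\delta/(NQ)$. With $G=(8\pi M^2)^{-1}$, we obtain
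\begin{equation}\label{eq:scalar}
\delta^{(2)}\mathcal{S}^S=\int\!\dd t\,\dd^3k\;\frac{Na^3(\rho+p)}{2Q}\left\{\frac{|\dot\delta|^2}{N^2}-\frac{k^2}{a^2Q}\left[c_s^2\frac{k^2}{a^2}-4\pi G(\rho+p)\right]|\delta|^2\right\}.
\end{equation}
An empty sector has no scalar mode.

No sub-horizon approximation was made in~\eqref{eq:scalar}. If $\rho+p>0$ and $c_s^2\geq0$, there is no ghost, pole or gradient instability at any $k$, on any branch. Only the usual Jeans instability remains. The potential enters solely through the function $a(t)$. For dust, with $N=1$,
\begin{equation}
\ddot\delta+\Big(2+\frac{\bar q}{Q}\Big)H\dot\delta-4\pi G_\text{eff}\,\rho\,\delta=0\,,\qquad
\frac{G_\text{eff}}{G}=\frac{k^2}{k^2+12\pi G\rho\,a^2}\,.
\end{equation}
This is also the GR equation for $\delta$ on slices of uniform expansion. The ratio $G_\text{eff}/G$ lies between zero and one, tends to one at short distances for any graviton mass, and is regular at $\mathcal{P}=0$. On the self-accelerating branch $a(t)$ is a GR background too, so the scalar sector coincides with that of GR, as it does in MTBG.

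\section{Beyond linear order}
\label{sec:nl}

\subsection{Positivity of the energy}

Suppose that all the metrics tend to Minkowski space, so that $\tau=\bar\rho=\rho^V=\mu=0$. On the constraint surface the Hamiltonian reduces to its surface term~\cite{RT}, $E=\sum_I\bar N_IE_I$, where $E_I$ is the ADM energy of $\gamma_I$. The Hamiltonian constraint reads
\begin{equation}\label{eq:Rpos}
\frac{M^2}{2}\sqrt\gamma\,R[\gamma]=\frac{2\tr\hat\pi^2}{M^2\sqrt\gamma}+\sqrt\gamma\,\rho+\psi^2w\,.
\end{equation}
We use the theorem of Schoen and Yau~\cite{SY}: a complete, asymptotically flat three-manifold with non-negative and integrable scalar curvature has non-negative ADM energy, and the energy vanishes only for Euclidean space. The same route was taken for Ho\v{r}ava gravity in~\cite{GJ}.

It follows that \emph{if $\rho_I\geq0$ and $w_I\geq0$, then $E\geq0$ for all such asymptotically flat data, however large}. If $E=0$, every $\gamma_I$ is flat, and by~\eqref{eq:Rpos} all $\hat\pi_I$, $\rho_I$ and $w_I$ vanish. In~\eqref{eq:wHR}, the inequality of arithmetic and geometric means gives $\hat e_1,\hat e_2\geq3$. The hypothesis $w_I\geq0$ thus holds for the HRBG potential, on any graph, when $m^2c_1$, $m^2c_2$ and $m^2c_3$ are non-negative on every edge.

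\subsection{Cauchy problem}
\label{sec:Cauchy}

Fix a smooth flat FLRW solution on an interval $[0,T]$. Suppose that each sector is either empty or contains one canonical scalar field $\varphi$, with momentum $\Pi$ and a smooth potential, whose background velocity does not vanish on $[0,T]$. Every history with $\bar\rho+\bar p>0$ can be produced by such a field. Let $\varpi_I$ be the momentum conjugate to $h_I=\ln u_I$, and collect the perturbations in
\begin{equation}
Z=(h_I,\delta\varphi_I;\,\varpi_I,\delta\Pi_I)\in\cZ^s\equiv H^s(\mathbb{R}^3)\times H^{s-1}(\mathbb{R}^3)\,.
\end{equation}
The conformal factors are not free data, since the Hamiltonian constraints determine them. In App.~\ref{app:Cauchy} we prove that, for any $n$, any $V_I$ and any integer $s\geq4$, there are constants $\epsilon_0,C>0$ with the following properties.
\begin{enumerate}
\item The solutions of the constraints with $\|Z\|_{\cZ^s}<\epsilon_0$ are smoothly parametrized by the matter data and by the transverse-traceless parts of $h_I$ and $\varpi_I$.
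\item Each such datum evolves into a solution of the full field equations on $[0,T]$, with $\|Z(t)\|_{\cZ^s}\leq C\|Z(0)\|_{\cZ^s}$. This solution is unique among small solutions, up to the irrelevant divergence-free parts of $\lambda^i$, $\nu^i$ and $\bar\nu^i$.
\item The solution is a Lipschitz function of the data in the norm of $\cZ^{s-1}$.
\end{enumerate}
The $2n$ polarizations of the linear theory thus account for all the gravitational data of the nonlinear theory near FLRW, on every branch.

\section{Conclusion and discussion}
\label{sec:concl}

We have associated a minimal theory with every multi-metric potential that is linear in the lapses at vanishing shifts. It keeps the flat homogeneous solutions and the tensor modes of the parent, and it propagates exactly $2n$ gravitational \emph{dof} on the domain~\eqref{eq:domain}. Cycles and non-pairwise interactions require no special treatment. For two metrics it retains the backgrounds, the graviton oscillations and the GR-like self-accelerating branch of MTBG. It adds a closed Dirac analysis, a normal branch without a pole, an energy bound and a well-posed Cauchy problem.

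These gains have a cost. Like MTBG, the theory has a preferred foliation and instantaneous elliptic equations. Unlike MTBG, it also singles out a class of affine spatial coordinates, and it reads the scale factors $a_I$ from spatial infinity. Its normal branch modifies the sub-horizon growth of structure only through the expansion history. Any defect of the parent's homogeneous or tensor sector is inherited.

Our results are classical, and the existence theorem concerns small data on a finite time interval, without fluids. Global nonlinear stability, compact or curved slices, black holes and the quantum cutoff remain open. On the observational side, theories with $n\geq3$ allow a light graviton that drives the acceleration to coexist with a heavy one that acts as dark matter, a possibility raised in~\cite{Flinckman}. It can now be studied with the scalar sector under control.

\appendix

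\section{Hamiltonian analysis}
\label{app:Dirac}

\subsection{Poisson brackets}

The symplectic potential of one sector is
\begin{equation}
\pi^{ij}\dd\gamma_{ij}=\hat\pi^{ij}\dd u_{ij}-\tfrac23M^2\,\tau\,\dd\sqrt\gamma\,.
\end{equation}
Hence $\{\tau,F\}=(3/2M^2)\,\delta F/\delta\sqrt\gamma$, at fixed $u$, $\hat\pi$, $\tau$ and matter variables. In particular $\tau$ commutes with $u$, so that $\{\Omega,\Omega\}=0$ identically. For $J\neq I$, the constraint $\Phi_J$ depends on the canonical variables of sector $I$ only through $u_I$. Thus $\{\Omega_I,\Phi_J\}=0$.

By~\eqref{eq:Fried}, the Hamiltonian constraint can be written as
\begin{equation}\label{eq:Hred}
\cH=\frac{2\tr\hat\pi^2}{M^2\sqrt\gamma}-\frac{M^2}{2}\sqrt\gamma\,R[\gamma]+\sqrt\gamma\,(\rho-\bar\rho)+\psi^2w\,.
\end{equation}
Under $\delta\gamma_{ij}=2\varepsilon\gamma_{ij}$, with the other variables fixed as above,
\begin{equation}
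\delta(\sqrt\gamma R)=\sqrt\gamma\,(\varepsilon R-4D^2\varepsilon)\,,\qquad
\delta(\sqrt\gamma\rho)=-\varepsilon\sqrt\gamma\,S\,,\qquad
\delta\psi^2=\varepsilon\psi^2\,.
\end{equation}
Therefore
\begin{equation}\label{eq:dH}
\delta\cH=\varepsilon\cH-2M^2\sqrt\gamma\;\sL\varepsilon\,.
\end{equation}
The terms in $R$ and $w$ have been absorbed into $\varepsilon\cH$, which is the reason for the weight chosen in~\eqref{eq:newV}. As $\sL$ is symmetric, $\{\tau,\cH[N]\}\approx-\sL N$. Next, $\tau$ is a scalar, so $\{\tau,\cH_i[\xi^i]\}=\xi^i\partial_i\tau\approx0$. The evolution of $\tau$ is then $\dot\tau=-\sL N+3\mu/(2M^2)$. Thus $\sL N$ is constant in space, and evaluating it at infinity gives~\eqref{eq:lapse}.

For $\chi^i$ we use $\{u^{ij},\cH[N]\}=-\eta\hat\pi^{ij}$ and the Lie derivative
\begin{equation}
\delta_\xi u^{ij}=\xi^k\partial_ku^{ij}-u^{kj}\partial_k\xi^i-u^{ik}\partial_k\xi^j+\tfrac23u^{ij}\partial_k\xi^k\,.
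\end{equation}
Taking a divergence gives the off-shell identity
\begin{equation}\label{eq:dchi}
\delta_\xi\chi^i=(\sD\xi)^i+\partial_k(\xi^k\chi^i)\,,
\end{equation}
which completes Table~\ref{tab}.

\subsection{Invertibility}

We consider smooth configurations that tend to the background, with $q-\bar q\in L^{3/2}$. Both operators are inverted with the Lax-Milgram theorem.

For $\sL$, take the completion of the test functions in the norm $\int(|\partial\varepsilon|^2+\bar q\,\varepsilon^2)$. The form $\int\sqrt\gamma\,(|D\varepsilon|^2+q\,\varepsilon^2)$ is bounded on this space, and $q\geq0$ by~\eqref{eq:domain}. If $\bar q=0$, coercivity is immediate. If $\bar q>0$, then $q\geq\bar q/2$ outside some ball, and inside the ball Sobolev's inequality bounds $\int\varepsilon^2$ by $\int|\partial\varepsilon|^2$. So $\sL$ is an isomorphism from this space onto its dual.

For $\sD$, we have
\begin{equation}
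\int\xi^i(\sD\xi)^i=\int\left[u^{jk}\partial_j\xi^i\,\partial_k\xi^i+\tfrac13\big(u^{ij}\partial_j\xi^i\big)\big(\partial_k\xi^k\big)\right],
\end{equation}
where repeated upper indices are summed. At a given point, choose Cartesian axes that diagonalize $u^{ij}$, with eigenvalues $\omega_b$. Define three vectors by $y_b=\omega_b^{1/2}\partial_b\xi^b$ (no sum), $e_b=\omega_b^{1/2}$ and $e'_b=\omega_b^{-1/2}$. The product in the last term is
\begin{equation}
(e\cdot y)(e'\cdot y)\geq\tfrac12\big(e\cdot e'-|e||e'|\big)|y|^2=-\tfrac12(\kappa-3)|y|^2\,.
\end{equation}
Since $\kappa\geq3$ and $|y|^2\leq u^{jk}\partial_j\xi^i\partial_k\xi^i$, it follows that
\begin{equation}
\int\xi^i(\sD\xi)^i\geq\int\frac{9-\kappa}{6}\;u^{jk}\partial_j\xi^i\,\partial_k\xi^i\,.
\end{equation}
Under~\eqref{eq:domain}, both $\sD$ and $\sD^\dagger$ are therefore isomorphisms from $\dot H^1$ onto $\dot H^{-1}$. Finally, if the eigenvalues differ by a factor of at most $\Lambda$, then $\kappa^2\leq5+2\Lambda+2/\Lambda$. This is below 81 for $\Lambda\leq37$.

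\section{Well-posedness of the Cauchy problem}
\label{app:Cauchy}

We follow the elliptic-hyperbolic strategy that Andersson and Moncrief used for GR in another gauge~\cite{AM}. We solve a modified system, and then show that it propagates the constraints. For GR in Dirac's gauge, the elliptic-hyperbolic structure was described in~\cite{FCF}.

\subsection{Preliminaries}

For $s\geq3$, let $\mathcal{E}^s=\{g\in L^6:\partial g\in H^s\}$ and $\mathcal{F}^s=\dot H^{-1}\cap H^{s-1}$. The flat Laplacian $\Delta$ is an isomorphism from $\mathcal{E}^s$ to $\mathcal{F}^s$. The space $\mathcal{E}^s$ is an algebra of bounded functions, and it multiplies $H^k$ into itself for $0\leq k\leq s+1$. The space $\mathcal{F}^s$ contains the derivatives of $H^s$ functions. It also contains the product of any two $H^{s-1}$ functions, because $L^1\cap L^2\subset L^{6/5}\subset\dot H^{-1}$.

We have $\sqrt\gamma R[\gamma]=a\,[\psi^2R[u]-8\psi\,\partial_i(u^{ij}\partial_j\psi)]$. Since $\det u=1$, the Christoffel symbols of $u$ give $R[u]=-\partial_i\chi^i+u^{ij}\Gamma^k_{il}\Gamma^l_{jk}$. Expanding the last term, and writing $|\chi|^2=u_{ij}\chi^i\chi^j$,
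\begin{align}
R[u]&=R^\sharp-\partial_i\chi^i+\tfrac12|\chi|^2\,,\\
R^\sharp&=-\tfrac14u^{kl}u_{im}u_{jn}\,\partial_ku^{ij}\partial_lu^{mn}+\tfrac12u_{ij}\big(\partial_lu^{ik}\partial_ku^{jl}-\partial_ku^{ik}\partial_lu^{jl}\big)\,.\label{eq:Rsharp}
\end{align}
The last bracket is antisymmetric in the two derivatives, so it contributes no second derivative of $u$ to the equations of motion. Let $\cH^\sharp$ be~\eqref{eq:Hred} with $R[u]$ replaced by $R^\sharp$. Then
\begin{equation}\label{eq:Hsharp}
N\cH=N\cH^\sharp+f\big(\partial_i\chi^i-\tfrac12|\chi|^2\big)\,,\qquad f\equiv\tfrac12M^2aN\psi^2\,.
\end{equation}

\subsection{Elliptic equations}

Let $Z$ be small in $\cZ^s$, with $s\geq3$. We do not assume that it satisfies the constraints. In each sector we determine $\psi$, $N$, $N^i$ and $\ell_i$, in this order, from
\begin{subequations}\label{eq:ell}
\begin{align}
\cH^\sharp&=0\,,\label{eq:e1}\\
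\sL N&=\bar q\,\bar N\,,\label{eq:e2}\\
(\sD\vec N)^i&=\partial_j(\eta\hat\pi^{ij})+\tfrac12\eta\,u^{ij}\cH_j=\hat\pi^{ij}\partial_j\eta-\eta\,\Gamma^i_{jk}\hat\pi^{jk}+\tfrac12\eta\,\Pi\,u^{ij}\partial_j\varphi\,,\label{eq:e3}\\
\int\ell_i(\sD\xi)^i&=-\int\Big[w\,\delta_\xi(N\psi^2)+\sum_JN_J\psi_J^2\,\frac{\partial w_J}{\partial u_{ij}}\,\delta_\xi u_{ij}\Big]\quad\text{for all test fields }\xi\,.\label{eq:e4}
\end{align}
\end{subequations}
Here $\delta_\xi(N\psi^2)=\xi^k\partial_k(N\psi^2)+\frac13N\psi^2\partial_k\xi^k$. Eq.~\eqref{eq:dH} holds for $\cH^\sharp$ as well. Eqs.~\eqref{eq:e1} and~\eqref{eq:e2} therefore state that
\begin{equation}\label{eq:stat}
\int\big[N\cH^\sharp+\bar N(\bar\rho+\bar p)\sqrt\gamma\,\big]\quad\text{is stationary in $N$ and $\psi$}\,.
\end{equation}

In an empty sector, the sources in the first two equations are at least quadratic in $(h_J,\partial h,\hat\pi)$ and lie in $\mathcal{F}^s$. The linearized operator is a multiple of $\Delta$. In a sector with a scalar field, the sources lie in $H^{s-1}$. The linearized operator is then a multiple of $-\Delta/a^2+\bar q$ with $\bar q>0$, an isomorphism from $H^{s+1}$ to $H^{s-1}$. The implicit function theorem gives $\psi-1$ and $N-\bar N$ in $\mathcal{E}^s$ in the first case, and in $H^{s+1}$ in the second.

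The sources of~\eqref{eq:e3} and~\eqref{eq:e4} are sums of derivatives of $H^s$ functions and of products of $H^{s-1}$ functions. The operators $\sD$ and $\sD^\dagger$, from $\mathcal{E}^s$ to $\mathcal{F}^s$, are small perturbations of the isomorphism with symbol $k^2\delta_{ij}+k_ik_j/3$. Hence $N^i,\ell_i\in\mathcal{E}^s$. All four solutions depend smoothly on $(t,Z)$ and take their background values at $Z=0$.

\subsection{Hyperbolic equations}

From now on $s\geq4$. We evolve $Z$ with the Hamiltonian
\begin{equation}\label{eq:Hmod}
H^\sharp=\sum_I\int\Big[N\cH+N^i\cH_i+\ell_i\chi^i+\tfrac12f|\chi|^2\Big]_I=\sum_I\int\Big[N\cH^\sharp+N^i\cH_i+(\ell_i-\partial_if)\chi^i\Big]_I\,.
\end{equation}
The fields $\psi$, $N$, $N^i$ and $\ell_i$ are held fixed when $H^\sharp$ is varied, and are afterwards replaced by the solutions of~\eqref{eq:ell}.

In one sector, let $z^A=(h,\delta\varphi)$ and $\varpi_A=(\varpi,\delta\Pi)$. Define a positive metric on the fields by $G_{AB}\dd z^A\dd z^B=\tr(u^{-1}\dd u)^2+4\,\dd\varphi^2/M^2$. By~\eqref{eq:Rsharp}, Hamilton's equations take the form
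\begin{equation}\label{eq:wave}
(\partial_t-N^k\partial_k)z^A=\eta\,G^{AB}\varpi_B+F^A\,,\qquad
(\partial_t-N^k\partial_k)\varpi_A=\tfrac12f\,G_{AB}\,u^{kl}\partial_k\partial_lz^B+F_A\,.
\end{equation}
Since $\eta f/2=N^2/(a^2\psi^4)$, the principal part is the wave operator of the sector's own metric.

The term $F^A$ contains $\partial N^i$ and, for the scalar field, $\bar\Pi$ times the perturbation of $\eta$. Both lie in $H^s$. The term $F_A$ contains at most $\varpi$, first derivatives of $z$, $\psi$, $N$, $N^i$ and $\ell_i$, and second derivatives of $f$. It lies in $H^{s-1}$. Thus $F=(F^A,F_A)$ is a smooth map from a ball of $\cZ^s$ to $\cZ^s$, with $F(0)=0$. The same is true with $s$ replaced by $s-1$.

For $k=s$ or $s-1$, consider the energy
\begin{equation}
\mathsf{E}_k=\sum_I\Big\{\|z\|_{L^2}^2+\sum_{|\beta|\leq k-1}\int\Big[\eta\,G^{AB}\partial^\beta\varpi_A\,\partial^\beta\varpi_B+\tfrac12f\,G_{AB}\,u^{jl}\,\partial_j\partial^\beta z^A\,\partial_l\partial^\beta z^B\Big]\Big\}_I\,,
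\end{equation}
which is equivalent to $\|Z\|^2_{\cZ^k}$. In $\dot{\mathsf{E}}_k$, the highest-order terms cancel after one integration by parts. The commutators obey the usual Sobolev estimates, because the gradients of all coefficients lie in $H^{s-1}$. The time derivatives of the coefficients are bounded, because $\partial_tZ\in\cZ^{s-1}$ and the solutions of~\eqref{eq:ell} are smooth functions on $\cZ^{s-1}$. Hence
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\mathsf{E}_k^{1/2}\leq C\big(\mathsf{E}_k^{1/2}+\|F\|_{\cZ^k}\big)\,.
\end{equation}

We now apply the standard iteration for quasilinear hyperbolic systems~\cite{HKM}. Let $Z_{j+1}$ solve the linear system~\eqref{eq:wave}, with the coefficients and $F$ computed from $Z_j$. On an interval $[0,T_1]$, Eq.~\eqref{eq:energy} with $k=s$ gives
\begin{equation}
\sup_t\|Z_{j+1}\|_{\cZ^s}\leq C_1\|Z(0)\|_{\cZ^s}+C_2T_1\sup_t\|Z_j\|_{\cZ^s}\,,
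\end{equation}
and the equations then bound $\partial_tZ_{j+1}$ in $\cZ^{s-1}$. The difference $Z_{j+1}-Z_j$ solves the same linear system, with a source bounded in $\cZ^{s-1}$ by $C\|Z_j-Z_{j-1}\|_{\cZ^{s-1}}$. For small data, and for a small $T_1$ that depends only on the background, the sequence is bounded in $\cZ^s$ and contracts in $\cZ^{s-1}$. Its limit solves~\eqref{eq:wave}. The same difference estimate gives uniqueness and Lipschitz dependence. If $\epsilon_0$ is small enough, finitely many such steps cover $[0,T]$.

\subsection{Propagation of the constraints}

Eqs.~\eqref{eq:dchi} and~\eqref{eq:e3} give
\begin{equation}\label{eq:p1}
\partial_t\chi^i=\partial_k(N^k\chi^i)+\tfrac12\eta\,u^{ij}\cH_j\,.
\end{equation}
For the momentum constraint, $\partial_t\cH_i[\xi^i]=-\delta_\xi H^\sharp$, where $\delta_\xi$ acts only on the variables $Z$ of the chosen sector.

The functional $\mathcal{G}=\int[N(\cH-\psi^2w)+\bar N(\bar\rho+\bar p)\sqrt\gamma\,]$ is invariant when $Z$, $\psi$ and $N$ are all transformed by the diffeomorphism $\xi$. Its variation in $Z$ is thus minus its variation in $(\psi,N)$. By~\eqref{eq:Hsharp} and~\eqref{eq:stat}, it equals
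\begin{equation}
\delta_\xi\mathcal{G}=\int\Big[w\,\delta_\xi(N\psi^2)-\big(\partial_i\chi^i-\tfrac12|\chi|^2\big)\,\delta_\xi f\Big]\,,\qquad
\delta_\xi f=\xi^k\partial_kf+\tfrac13f\,\partial_k\xi^k\,.
\end{equation}
By~\eqref{eq:e4}, all the terms that contain the $w_J$ cancel against $\int\ell_i(\sD\xi)^i$. We are left with
\begin{equation}
\partial_t\cH_i[\xi^i]=-\delta_\xi\cH_i[N^i]+\int\Big[\big(\partial_i\chi^i-\tfrac12|\chi|^2\big)\delta_\xi f-\ell_i\,\partial_k(\xi^k\chi^i)-\tfrac12f\,\delta_\xi|\chi|^2\Big]\,.
\end{equation}
Two terms can produce second derivatives of $\chi$, namely $\frac13f\,\partial_i\chi^i\,\partial_k\xi^k$ and $-fu_{ij}\chi^i(\sD\xi)^j$. The first cancels the leading contribution of the second term of~\eqref{eq:D}. Hence
\begin{equation}\label{eq:p2}
(\partial_t-N^k\partial_k)\cH_i=f\,u_{ij}\,u^{kl}\partial_k\partial_l\chi^j+\dots\,,
\end{equation}
where the dots are linear in $(\chi,\partial\chi,\cH_j)$, with coefficients that are bounded since $s\geq4$. By~\eqref{eq:p1} and~\eqref{eq:p2}, the quantity
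\begin{equation}
\mathsf{C}=\int\Big[\tfrac12\eta\,u^{ij}\cH_i\cH_j+f\,u_{ij}u^{kl}\partial_k\chi^i\,\partial_l\chi^j+|\chi|^2\Big]
\end{equation}
obeys $\dot{\mathsf{C}}\leq C\,\mathsf{C}$, the highest-order terms cancelling again. Thus $\chi^i$ and $\cH_i$ vanish at all times if they vanish initially.

\subsection{Recovery of the field equations and initial data}

When $\chi^i=0$, we have $\cH^\sharp=\cH$, and the term $f|\chi|^2$ in~\eqref{eq:Hmod} has no variation. Then~\eqref{eq:wave} is Hamilton's equation for~\eqref{eq:H}, \eqref{eq:e1} is the Hamiltonian constraint, and~\eqref{eq:e2} is the evolution equation of $\tau=3H$. The evolution equation of the volume element,
\begin{equation}
\partial_t\ln\sqrt\gamma=N\tau+D_iN^i+3\sigma\,,
\end{equation}
defines $\sigma$, and Eqs.~\eqref{eq:aux} define $\partial_i\nu^i$ and $\partial_i\bar\nu^i$. These three quantities vanish at infinity because the background is a solution. All the field equations therefore hold.

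Conversely, take a solution of the theory that is small in the spaces above. It satisfies~\eqref{eq:e1} and~\eqref{eq:e2}. It satisfies~\eqref{eq:e3} because $\partial_t\chi^i=0$, and~\eqref{eq:e4} because $\partial_t\cH_i=0$. It thus solves the modified system. This proves the second and third statements of Sec.~\ref{sec:Cauchy}.

For the first statement, split $h$ and $\varpi$ into transverse-traceless and longitudinal parts. The pair $(\chi^i,\cH_i)$ is a smooth map from a ball of $\cZ^s$ to $\mathcal{F}^s\times\mathcal{F}^{s-1}$. Its linearization is $(-\partial_jh_{ij},\,-2\partial_j\varpi_{ij}+\bar\Pi\,\partial_i\delta\varphi)$, which is an isomorphism on the longitudinal parts. The implicit function theorem gives those parts as smooth functions of the remaining data.

\end{document}
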